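\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Slope}{Slope}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[An explicit solution of the slope problem]{An explicit solution of the slope problem for holomorphic semigroups in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contreras, D\'{\i}az-Madrigal and Gumenyuk, and independently Betsakos, showed that the trajectories of a parabolic semigroup in the unit disc can approach the Denjoy--Wolff point with every slope in $[-\pi/2,\pi/2]$. We give a short proof of this theorem by writing down an elementary Koenigs function for such a semigroup.
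\end{abstract}

\maketitle

\section{Introduction}

A \textsl{one-parameter semigroup} in the unit disc $\D$ is a family $(\varphi_t)_{t\ge0}$ of holomorphic self-maps of $\D$ such that $\varphi_0$ is the identity, $\varphi_{s+t}=\varphi_s\circ\varphi_t$, and $\varphi_t(z)$ is continuous in $(t,z)$. By the work of Berkson and Porta~\cite{BP}, these families are the flows of the holomorphic vector fields in $\D$ that are complete in positive time. The general theory can be found in~\cite{BCD}.

Suppose that all the trajectories $t\mapsto\varphi_t(z)$ converge to a point $\tau\in\partial\D$, the \textsl{Denjoy--Wolff point}. Then there is $\lambda\ge0$ with $\lim_{r\to1^-}\varphi_t'(r\tau)=e^{-\lambda t}$ for all $t\ge0$, and one speaks of a \textsl{parabolic} semigroup when $\lambda=0$ and of a \textsl{hyperbolic} one otherwise. In both cases Abel's equation $g\circ\varphi_t=g+t$ has a univalent solution $g$, called a \textsl{Koenigs function}. The directions from which a trajectory arrives at $\tau$ are recorded by the \textsl{set of slopes} $\Slope^+(\varphi_t(z),\tau)$, which is the cluster set, as $t\to+\infty$, of the principal argument
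\[
\Arg\bigl(1-\overline\tau\varphi_t(z)\bigr)\in(-\pi/2,\pi/2).
\]

For hyperbolic semigroups this set is a single point, and Contreras and D\'{\i}az-Madrigal~\cite{CD} conjectured the same for parabolic ones. The conjecture was refuted independently by Contreras, D\'{\i}az-Madrigal and Gumenyuk~\cite{CDG} and by Betsakos~\cite{Bet}. The constructions of oscillating orbits known to us are of two kinds.
\begin{itemize}
\item For semigroups, one prescribes the domain $g(\D)$ and then has to control its Riemann map. In~\cite{CDG} the domain is built by induction, with the help of kernel convergence, Julia's lemma, Schwarz reflection and the results of~\cite{CD}. Betsakos uses harmonic measure, and so does Kelgiannis~\cite{Kel}, who obtains every closed subinterval of $[-\pi/2,\pi/2]$ as a set of slopes. Further examples follow from the criteria for non-tangential convergence in~\cite{BCDG,BCDGZ}, which rest on hyperbolic geometry.
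\item For the iterates of a single map there are explicit formulas. In 1929 Wolff~\cite[Section~6]{Wolff} showed that the orbits of $z\mapsto z+ie^{\pi/2}(1+z^i)$ in the upper half-plane have at least two slopes; we quote his example from~\cite{CCR2}. Contreras, Cruz-Zamorano and Rodr\'{\i}guez-Piazza~\cite{CCR1,CCR2} realize prescribed intervals, including the largest one, with maps given by infinite series.
\end{itemize}

Our purpose is to give an elementary proof of the main result of~\cite{CDG}.

\begin{theorem}[\cite{CDG,Bet}]\label{main}
There is a parabolic semigroup $(\varphi_t)$ in $\D$, with Denjoy--Wolff point $1$, for which
\[
\Slope^+(\varphi_t(z),1)=[-\pi/2,\pi/2]\quad\text{for all }z\in\D.
\]
\end{theorem}

In the coordinate $w=2/(1-z)$, the Koenigs function of our example is
\[
h(w)=w\bigl(20+i\log w\cdot\sin(\log\log w)\bigr).
\]
Abel's equation forces $\Arg h\to0$ along every trajectory, so the slopes can be read off from the second factor, without inverting $h$ or describing its image. The real part of this factor is positive and bounded, while its imaginary part oscillates with unbounded amplitude.

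The only tool we need is the basic theorem on differential equations, see, \textit{e.g.}, \cite[Chapter~1]{CL}: if $p$ is holomorphic in a domain $U$, then the problem $\dot\zeta=p(\zeta)$, $\zeta(0)=w\in U$, has a unique maximal solution; this solution is continuous in $(t,w)$ and holomorphic in $w$; and it exists for all $t\ge0$ unless it leaves every compact subset of $U$ within a bounded time.

\medskip
\noindent\textbf{Note.} The closest predecessor of our formula is Wolff's example, which already combines a logarithmic oscillation with a large additive constant. Generating a semigroup from a function whose derivative has positive real part is the half-plane form of the Berkson--Porta representation~\cite{BP}, and $\sin(\log\log x)$ is a standard example of slow oscillation in real analysis. What we add is the choice of $h$ and the resulting short argument.

\section{Proof of the main result}

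\begin{proof}[Proof of Theorem~\ref{main}]
The map $z\mapsto w=2/(1-z)$ takes $\D$ conformally onto the half-plane $\Pi:=\{w\colon\Re w>1\}$. All logarithms below are principal. Since $\Re\log w>0$ in $\Pi$, the functions
\[
q(w):=\log w\cdot\sin(\log\log w),\qquad k(w):=20+iq(w),\qquad h(w):=wk(w)
\]
are holomorphic in $\Pi$, and $q$ is real on $(1,+\infty)$. We use the following bounds, which are checked at the end.

\medskip
\noindent\textbf{Claim.} \textit{For every $w\in\Pi$,}
\begin{equation}\label{bounds}
10<\Re k(w)<30,\qquad \bigl|\Im k(w)-q(|w|)\bigr|<10,\qquad \Re h'(w)>1.
\end{equation}

Given $w\in\Pi$, let $w_t$ be the solution of
\[
\frac{dw_t}{dt}=\frac1{h'(w_t)},\qquad w_0=w.
\]
By the Claim, $\Re(1/h')>0$ and $|1/h'|<1$. Hence, for $t\ge0$ and as long as the solution exists,
\begin{equation}\label{flow}
\Re w_t\ge\Re w,\qquad |w_t-w|\le t,\qquad h(w_t)=h(w)+t.
\end{equation}
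For bounded $t$, the two inequalities keep $w_t$ in a compact subset of $\Pi$, so the solution exists for all $t\ge0$. Transferring this flow to the disc, we obtain a one-parameter semigroup $(\varphi_t)$, given by
\[
1-\varphi_t(z)=\frac2{w_t},\qquad\text{where } w=\frac2{1-z}.
\]

The function $h$ is bounded on each compact set $\{\zeta\colon\Re\zeta\ge\Re w,\ |\zeta|\le R\}$, whereas $h(w_t)\to\infty$ as $t\to+\infty$. Therefore $|w_t|\to+\infty$, and the Denjoy--Wolff point is $1$. Moreover, for fixed $t$, the inequality $|w_t-w|\le t$ gives
\[
\frac{1-\varphi_t(z)}{1-z}=\frac{w}{w_t}\to1\quad\text{as }z\to1.
\]
For $z=r\in(0,1)$ this quotient is the mean value of $\varphi_t'$ over $[r,1)$. Thus $e^{-\lambda t}=1$, and the semigroup is parabolic.

Now fix any $z\in\D$. By~\eqref{flow}, $w_t\,k(w_t)=h(w)+t$. Both factors have positive real part, so $\Arg w_t+\Arg k(w_t)=\Arg(h(w)+t)\to0$. In other words,
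\begin{equation}\label{slope}
\Arg\bigl(1-\varphi_t(z)\bigr)=-\Arg w_t=\Arg k(w_t)+o(1)\quad\text{as }t\to+\infty.
\end{equation}
Put $r_n:=\exp\exp(\pi/2+n\pi)$, so that $q(r_n)=(-1)^n\log r_n$. Since $|w_t|$ is continuous and tends to $+\infty$, there are times $t_n\to+\infty$ with $|w_{t_n}|=r_n$ for all large $n$. By~\eqref{bounds},
\[
10<\Re k(w_{t_n})<30,\qquad \bigl|\Im k(w_{t_n})-(-1)^n\log r_n\bigr|<10.
\]
Hence $\Arg k(w_{t_n})$ tends to $\pi/2$ along even $n$ and to $-\pi/2$ along odd $n$. By~\eqref{slope}, both $\pi/2$ and $-\pi/2$ belong to $\Slope^+(\varphi_t(z),1)$. By the intermediate value theorem, so does every number between them.

\medskip
\noindent\textbf{Proof of the Claim.} Let $w\in\Pi$ and $L:=\log\log w$. Since $\Re\log w>0$, we have $|\Im L|<\pi/2$, and so
\[
|wq'(w)|=|\sin L+\cos L|\le2\cosh(\pi/2)<6.
\]
The shorter arc of the circle $|\zeta|=|w|$ from $|w|$ to $w$ lies in $\Pi$ and has length less than $\pi|w|/2$. Integrating $q'$ along it, we get
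\[
\bigl|k(w)-20-iq(|w|)\bigr|=\bigl|q(w)-q(|w|)\bigr|\le3\pi<10.
\]
As $q(|w|)$ is real, this gives the first two assertions in~\eqref{bounds}. Finally, $h'(w)=k(w)+iwq'(w)$, whence $\Re h'(w)>10-6>1$.
\end{proof}

\begin{remark}
The same argument realizes every other closed subinterval of $[-\pi/2,\pi/2]$ as a set of slopes, a result due to Kelgiannis~\cite{Kel}. For $\Re s>0$, let $F(s)$ be one of the functions
\[
b+c\sin(\log s),\qquad b\pm\sqrt s\,\bigl(1+\sin(\log s)\bigr),\qquad \pm\sqrt s,
\]
where $b\in\R$ and $c\ge0$. In each case $F'(s)\to0$ as $s\to\infty$. So, for $a>0$ large enough, $q(w):=F(a+\log w)$ satisfies $|wq'(w)|<1/4$ in $\Pi$, and $wq'(w)\to0$ as $w\to\infty$. Integration along the same arc shows that $|q(w)-q(|w|)|$ is less than $1/2$ and tends to $0$ as $w\to\infty$.

Set $k:=4(1+iq)$ and $h(w):=wk(w)$. Then $\Re k>0$ and $\Re h'>1$, which is all that the proof uses up to and including~\eqref{slope}. In addition, $\Arg k(w)=\arctan q(|w|)+o(1)$ as $w\to\infty$. Hence the set of slopes of every trajectory is the cluster set of $\arctan F(x)$ as $x\to+\infty$. This is $[\arctan(b-c),\arctan(b+c)]$ for the first function, $[\arctan b,\pi/2]$ or $[-\pi/2,\arctan b]$ for the second, and $\{\pi/2\}$ or $\{-\pi/2\}$ for the third.
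\end{remark}

\end{document}
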